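\documentclass[reqno,oneside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{times,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\P{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\Aut{\mathsf{Aut}}
\def\GL{\mathsf{GL}}
\def\SL{\mathsf{SL}}
\def\SU{\mathsf{SU}}
\def\U{\mathsf{U}}
\def\rk{\mathsf{rk}}
\def\la{\mathfrak{a}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\s{\mathfrak{s}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\sll{\mathfrak{sl}}
\def\Kabar{\overline{\mathcal{K}}}
\def\rmax{\widetilde{\max}}

\numberwithin{equation}{section}

\begin{document}

\title[Recurrence and Kummer examples]
{Recurrence, weight polytopes, and Kummer examples}
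\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cantat and Zeghib on holomorphic actions of lattices
of real rank at least $n-1$ on compact K\"ahler manifolds of dimension $n\geq 3$. It rests on
Poincar\'e recurrence and on the shape of the weight polytope of $H^{1,1}$, which is a simplex.

\vspace{0.1cm}

\noindent{\sc R\'esum\'e.} Nous donnons une preuve courte du th\'eor\`eme de Cantat et Zeghib
sur les actions holomorphes des r\'eseaux de rang r\'eel au moins $n-1$ en dimension $n\geq 3$,
dans le cadre k\"ahl\'erien compact. Elle repose sur la r\'ecurrence de Poincar\'e et sur la forme
du polytope des poids de $H^{1,1}$, qui est un simplexe.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Zimmer program}
Throughout, $G$ is an {\bf almost simple} real Lie group: it is connected, its center is finite,
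and its Lie algebra $\g$ is simple. We fix a {\bf lattice} $\Gamma\subset G$, that is, a discrete
subgroup of finite covolume. Zimmer conjectured that the real rank $\rk_\R(G)$ bounds from
below the dimension of any compact manifold on which $\Gamma$ acts faithfully. In the first
dimensions where actions exist, they are expected to be of algebraic origin
(see \cite{BFH} for smooth actions).

\subsection{Automorphisms}
Consider a compact K\"ahler manifold $M$, always assumed to be connected. Its biholomorphisms
form a complex Lie group $\Aut(M)$, with identity component $\Aut(M)^0$. For actions by
biholomorphisms, Cantat proved Zimmer's inequality with the complex dimension in place of the
real one \cite{Cantat}. Cantat and Zeghib then described the actions with
$\rk_\R(G)\geq \dim_\C(M)-1$, first for threefolds \cite{CZ3} and then in general \cite{CZ}.
The purpose of this text is to simplify the proof of this last result.

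\subsection{Kummer examples and rigidity}
The model is the action of $\SL_n(\Z)$ on the $n$-th power of an elliptic curve. Further
actions are derived from it by taking finite quotients and blowing up finite orbits.
As in \cite{CZ}, an {\bf orbifold} is a compact complex space with isolated quotient singularities.

\begin{defi}
An action $\rho\colon\Gamma\to\Aut(M)$ is a {\bf Kummer example} if one can find a
birational morphism $\pi$ from $M$ onto an orbifold $M_0$, a finite orbifold cover
$\epsilon\colon A\to M_0$ where $A$ is a complex torus, and an action
$\eta\colon\Gamma\to\Aut(A)$, with
$\epsilon\circ\eta(\gamma)=(\pi\circ\rho(\gamma)\circ\pi^{-1})\circ\epsilon$ for every $\gamma\in\Gamma$.
\end{defi}

\begin{main}[Cantat and Zeghib]
Suppose that $\rho\colon\Gamma\to\Aut(M)$ is a faithful action of a lattice of an almost simple
real Lie group $G$ on a compact K\"ahler manifold of dimension $n\geq 3$. Then $\rk_\R(G)\leq n$.
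\begin{itemize}
\item[(1)] When $\rk_\R(G)=n$, the manifold $M$ is biholomorphic to $\P^n(\C)$, and $G$ is
locally isomorphic to $\SL_{n+1}(\R)$ or $\SL_{n+1}(\C)$.
\item[(2)] When $\rk_\R(G)=n-1$, some finite index subgroup $\Gamma_0\subset\Gamma$ satisfies one of the following:
\begin{itemize}
\item[(2-a)] $\rho(\Gamma_0)\subset\Aut(M)^0$;
\item[(2-b)] the restriction of $\rho$ to $\Gamma_0$ is a Kummer example, and $G$ is locally
isomorphic to $\SL_n(\R)$ or $\SL_n(\C)$.
\end{itemize}
\end{itemize}
\end{main}

\subsection{Strategy of the proof and earlier work}
We keep the plan of \cite{CZ}: find a big and nef class, contract invariant projective spaces
to make it K\"ahler, and conclude with Yau's theorem. Three changes make the proof shorter.

\vspace{0.1cm}

$\bullet$ Nef eigenvectors come directly from Poincar\'e recurrence (Lemma \ref{lem:rec}).
One paragraph replaces Section 4 of \cite{CZ}, which relies on theorems of Benoist, Mostow,
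and Prasad and Raghunathan.

$\bullet$ For actions inside $\Aut(M)^0$, we count the dimension of one orbit in the image of
a moment map (\S\ref{par:moment}). No classification of homogeneous or toric manifolds is
needed. With the previous point, this also proves the inequality that \cite{CZ} quotes from \cite{Cantat}.

$\bullet$ The main new step is Proposition \ref{pro:vanish}: invariant classes are orthogonal to
the powers of \emph{every} element of a certain invariant subspace $E\subset H^{1,1}(M,\R)$.
In \cite{CZ} this is shown for particular classes, attached to Cartan subgroups. Their failure to be
K\"ahler is then studied with the numerical characterization of the K\"ahler cone,
Bedford--Taylor products, and Baire's theorem. We are free to take a class in the interior of
the nef cone of $E$. Its singular set is automatically invariant, and these three tools disappear
(\S\ref{par:poles}).

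\vspace{0.1cm}

Several arguments are borrowed, and are proved again here. Lemma \ref{lem:DS} is due to Dinh
and Sibony \cite{DS}. Proposition \ref{pro:subsets} follows \cite[\S 3.3]{CZ}, with the argument
on jets of \cite[\S 3.1]{CZ3} in place of a linearization theorem. The contraction and the use of
Chern classes in Section \ref{sec:tori} also come from \cite{CZ3,CZ}. The form of recurrence
that we use is Selberg's property (S), familiar from Borel's density theorem \cite{Borel}, and the
singular set of a class is Boucksom's non-K\"ahler locus \cite{Boucksom}. For actions of $\Z^{n-1}$
on projective varieties, Zhang obtains torus quotients from the minimal model program, under
additional hypotheses \cite{Zhang}.

No result of \cite{Cantat,CZ3,CZ} is assumed; the general theorems that we need are stated in
Section \ref{sec:prelim}. The lists of examples which complement the Main Theorem in
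\cite[\S 3.4 and \S 6]{CZ} are not discussed.

\section{Superrigidity, Hodge theory, orbifolds}\label{sec:prelim}

Set $r=\rk_\R(G)$. The Main Theorem is empty for $r\leq 1$, so we assume $r\geq 2$.
A property holds {\bf virtually} if it holds for a finite index subgroup.

\subsection{Linear representations of $\Gamma$}
Let $\s$ be the complex simple Lie algebra such that $\g$ is either $\s$ or a real form of $\s$.
Its rank is at least $r$. If $\s\simeq\sll_{r+1}(\C)$, then $\g$ is $\s$ or its split form, so that
$G$ is locally isomorphic to $\SL_{r+1}(\C)$ or $\SL_{r+1}(\R)$.

\begin{thm}[Kazhdan, Margulis]\label{thm:KM} $\,$
\begin{itemize}
\item[(a)] $\Gamma$ is finitely generated, and its solvable quotients are finite.
\item[(b)] If $h\colon\Gamma\to\GL_N(\C)$ has infinite image, the Lie algebra of the complex
Zariski closure of $h(\Gamma)$ contains a copy of $\s$.
\item[(c)] Suppose that $h\colon\Gamma\to\GL_N(\Z)$ has infinite image. Let the Lie group $H$
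be the identity component of the Zariski closure of $h(\Gamma)$ in $\GL_N(\R)$. Then $H$ is locally
isomorphic to the product of $G$ and a compact semi-simple group, and $h(\Gamma)\cap H$ is a lattice in $H$.
\end{itemize}
\end{thm}

Assertion (a) follows from property (T) \cite{BHV}. Let us recall how (b) and (c) follow from the
usual form of Margulis' theorems \cite[Chapters VII and IX]{Margulis}. These say that the Zariski
closure of $h(\Gamma)$ is semi-simple, and that a morphism from $\Gamma$ to a connected adjoint
simple group over a local field $k$, with unbounded and Zariski dense image, exists only if $k$ is $\R$ or
$\C$, and then extends to $G$. We may suppose the Zariski closure to be connected.

For (b), project $h(\Gamma)$ to an adjoint simple factor $S$, realized as a matrix group over $\Q$.
The image is finitely generated and Zariski dense, so some eigenvalue of some element is not a root
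of unity. The field of coefficients therefore embeds in a local field over which the image is
unbounded \cite[Lemma 4.1]{Tits}. Hence $\g\otimes\C$ maps onto the Lie algebra of $S$.
For (c), the group $H$ is not compact. Each non-compact adjoint factor is identified with
$\mathrm{Ad}(G)$ by an extension of $h$, and Zariski density allows only one of them. Thus $H$ maps onto
$\mathrm{Ad}(G)$ with compact kernel, and the discrete group $h(\Gamma)\cap H$ maps onto a lattice.

\begin{cor}\label{cor:SL}
If $h\colon\Gamma\to\GL_{r+1}(\C)$ has infinite image, then $\s\simeq\sll_{r+1}(\C)$ and the
Zariski closure of $h(\Gamma)$ contains $\SL_{r+1}(\C)$.
\end{cor}

\begin{proof}
The copy of $\s$ given by (b) lies in $\sll_{r+1}(\C)$ and contains a Cartan subalgebra of it.
The root system $A_r$ has no proper subsystem of rank $r$.
\end{proof}

\subsection{K\"ahler and nef classes}
Let $M$ be a compact K\"ahler manifold of dimension $n$, and set $W=H^{1,1}(M,\R)$.
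The closure $\Kabar\subset W$ of the open cone of K\"ahler classes is the {\bf nef cone}.
A product of $n$ nef classes has non-negative integral; this integral therefore does not decrease
when a nef class is added to one of the factors. The product of a non-zero nef class with $n-1$
K\"ahler classes has positive integral.

\begin{thm}[Fujiki, Lieberman \cite{Fujiki,Lieberman}]\label{thm:FL}
The stabilizer of a K\"ahler class in $\Aut(M)$ is virtually contained in $\Aut(M)^0$.
\end{thm}

\begin{thm}[Hodge index theorem, see \cite{DN}]\label{thm:HI}
If $\kappa_3,\ldots,\kappa_n$ are K\"ahler classes, the form
$q(x,y)=\int_M xy\,\kappa_3\cdots\kappa_n$ has signature $(1,\dim W-1)$ on $W$.
By continuity, it has at most one positive eigenvalue when the $\kappa_j$ are nef.
\end{thm}

\begin{defi}\label{def:pole}
A proper analytic subset $Z\subset M$, possibly empty, is a {\bf pole set} of a class $w\in W$ if
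there are a smooth closed $(1,1)$-form $\theta$ in $w$, a K\"ahler form $\omega$ on $M$, and a
continuous function $\varphi\colon M\to[-\infty,+\infty)$ with $Z=\{\varphi=-\infty\}$,
such that $\varphi$ is smooth and $\theta+dd^c\varphi\geq\omega$ on $M\setminus Z$.
\end{defi}

\begin{thm}[Demailly and P\u{a}un {\cite[Theorem 0.5]{DP}}]\label{thm:DP}
A nef class $w$ with $\int_M w^n>0$ has a pole set.
\end{thm}

We write $\rmax$ for the regularized maximum \cite[Lemma I.5.18]{Demailly}. It is a smooth function
of two variables, equal to their maximum when they differ by more than $1$. If $\varphi_1$ and
$\varphi_2$ satisfy $\theta+dd^c\varphi_i\geq\omega$, so does $\rmax(\varphi_1,\varphi_2)$.

\subsection{Contractions and flat orbifolds}

\begin{thm}[Grauert {\cite[\S 4, Satz 7]{Grauert}}]\label{thm:Grauert}
Let $D\subset M$ be a smooth compact hypersurface with negative normal bundle $N$. If
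$H^1(D,N^{-\nu})$ and $H^1(D,TD\otimes N^{-\nu})$ vanish for all $\nu\geq 1$, then $D$ and the zero
section of $N$ have isomorphic neighborhoods.
\end{thm}

By the Euler sequence, this applies to $D=\P^{n-1}(\C)$ and $N=\OO(-k)$, for $n\geq 3$ and $k\geq 1$.

Forms, metrics and Chern classes on an orbifold $M_0$ are defined in uniformizing charts; the
resulting de Rham cohomology is $H^*(M_0,\R)$.

\begin{thm}[Yau]\label{thm:Yau}
Let $(M_0,\omega_0)$ be a K\"ahler orbifold of dimension $n\geq 2$ whose Chern classes satisfy
\[
\int_{M_0}c_1\,\omega_0^{n-1}=\int_{M_0}c_1^2\,\omega_0^{n-2}=\int_{M_0}c_2\,\omega_0^{n-2}=0 .
\]
Then $M_0\simeq\C^n/\Delta$ as an orbifold, where $\Delta\subset\U_n\ltimes\C^n$ is discrete and cocompact.
\end{thm}

Indeed, the first two conditions give $c_1=0$ by Hodge theory \cite{Baily}. The class of $\omega_0$ then contains
a Ricci flat metric \cite{Campana,Faulk}, which is flat by the third condition
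\cite[\S IV.4]{Kobayashi}; and compact flat orbifolds are quotients of Euclidean space \cite[\S 13.3]{Ratcliffe}.

\section{Recurrence and the weight polytope}\label{sec:weights}

In this section $n\geq 1$ is arbitrary, and $\rho\colon\Gamma\to\Aut(M)$ need not be injective.
We assume that \emph{$\rho(\Gamma)$ is not virtually contained in $\Aut(M)^0$}.

\subsection{Weights}
Let $\Gamma$ act on $H^*(M,\R)$ by push-forward. Its image in $\GL(W)$ is unbounded. Otherwise,
averaging over the closure of this image would give an invariant K\"ahler class, against
Theorem \ref{thm:FL}. Theorem \ref{thm:KM}(c), applied to the integral cohomology modulo torsion,
provides a connected semi-simple group $H\subset\GL(H^*(M,\R))$. After passing to a finite index
subgroup, the image $\Gamma_*$ of $\Gamma$ is a lattice in $H$.

By Zariski density, $H$ preserves $W$, the cup product and the integral, and it fixes every class
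with a finite $\Gamma$-orbit. The factor $\g$ of its Lie algebra $\h$ acts non-trivially, hence
faithfully, on $W$.

Fix a maximal $\R$-diagonalizable abelian subalgebra $\la\subset\g$; it has dimension $r$.
Decompose $W=\bigoplus W_\lambda$ according to the weights $\lambda\in\la^\vee$. Their convex hull
is the {\bf weight polytope} $\Pi$. The weights span $\la^\vee$, and their sum with multiplicities is
$0$ because $\g$ is simple. Hence $\Pi$ has dimension $r$. If $c$ is an $H$-invariant class (for instance
$c=1$) and $x_j\in W_{\mu_j}$, invariance under $\la$ gives
\begin{equation}\label{eq:rule}
\int_M c\,x_1\cdots x_m\neq 0\quad\Longrightarrow\quad\mu_1+\cdots+\mu_m=0 .
\end{equation}

\subsection{Nef eigenvectors}

\begin{lem}\label{lem:rec}
If $\lambda$ is a vertex of $\Pi$, then $W_\lambda$ contains a non-zero nef class.
\end{lem}

\begin{proof}
Choose $X\in\la$ with $\lambda(X)>\mu(X)$ for all other weights $\mu$, and set $a=\exp(X)$. On $W$,
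the sequence $e^{-m\lambda(X)}a^m$ converges to the projection $p$ onto $W_\lambda$.
Apply Poincar\'e recurrence to the action of $a$ on $H/\Gamma_*$: for every neighborhood $U$ of the identity,
$U^{-1}a^mU$ meets $\Gamma_*$ for arbitrarily large $m$. We get elements $\gamma_j=g_ja^{m_j}g_j'$ of
$\Gamma_*$ with $g_j,g_j'\to 1$ and $m_j\to\infty$. Then $e^{-m_j\lambda(X)}\gamma_j\to p$, so
$p(\Kabar)\subset\Kabar$. Finally $p(\Kabar)\neq\{0\}$, because $\Kabar$ spans $W$.
\end{proof}

\begin{lem}[Dinh and Sibony]\label{lem:DS}
Let $u_1,\ldots,u_k$, $k\leq n$, be non-zero nef eigenvectors of $\la$ with distinct weights. Then
$\int_M u_1\cdots u_k\,\kappa_{k+1}\cdots\kappa_n>0$ for all K\"ahler classes $\kappa_j$.
\end{lem}

\begin{proof}
The cases $k\leq 1$ are known, and we argue by induction. Write $\Theta=u_1\cdots u_{k-2}$,
$u=u_{k-1}$, $v=u_k$. Suppose that the integral vanishes for one choice of the $\kappa_j$. It then
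vanishes for any other choice $\kappa_j'$, since $\kappa_j-\varepsilon\kappa_j'$ is nef for small $\varepsilon>0$.
Given K\"ahler classes $\kappa_k,\ldots,\kappa_n$, set
\[
q(x,y)=\int_M\Theta\,xy\,\kappa_{k+1}\cdots\kappa_n,\qquad
t=\frac{\int_M\Theta\,u\,\kappa_k\cdots\kappa_n}{\int_M\Theta\,v\,\kappa_k\cdots\kappa_n}.
\]
By induction, $t$ is well defined and positive, and $q(\kappa_k,\kappa_k)>0$. By Theorem \ref{thm:HI},
$q$ is negative semi-definite on the orthogonal complement of $\kappa_k$. The class $z=u-tv$ lies in this
complement, and $q(z,z)\geq 0$ because $q(u,v)=0$. So $z$ is in the kernel of $q$.

It follows that $t$ does not depend on $\kappa_k$. Being symmetric in the $\kappa_j$, it is constant. Thus
$\int_M\Theta\,u\,x_k\cdots x_n=t\int_M\Theta\,v\,x_k\cdots x_n$ for all $x_j\in W$. Choose eigenvectors
$x_j$ for which this number is not zero. By \eqref{eq:rule}, $u$ and $v$ have the same weight, a contradiction.
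\end{proof}

\begin{pro}\label{pro:simplex}
We have $r\leq n-1$. If $r=n-1$, then $\Pi$ is a simplex, and its $n$ vertices add up to $0$.
\end{pro}

\begin{proof}
By the two lemmas and \eqref{eq:rule}, any $n$ distinct vertices add up to $0$. So there are at most
$n$ vertices: otherwise, exchanging one of them would change the sum. A polytope of dimension $r$
has at least $r+1$ vertices.
\end{proof}

\section{Compact group actions and invariant analytic subsets}

\subsection{The rank inequality and assertion (1)}\label{par:moment}

The next statement contains the inequality and assertion (1) of the Main Theorem.

\begin{thm}\label{thm:rank}
If $\Gamma$ acts holomorphically, with infinite image, on a compact K\"ahler manifold $M$ of any dimension
$n$, then $r\leq n$. If $r=n$, then $M\simeq\P^n(\C)$ and $\s\simeq\sll_{n+1}(\C)$.
\end{thm}

\begin{proof}
By Proposition \ref{pro:simplex}, we may suppose that the image is in $\Aut(M)^0$. This group
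acts, with solvable kernel, on the quotient $\mathfrak{l}$ of its Lie algebra by the radical. By
Theorem \ref{thm:KM}(a), the image of $\Gamma$ in $\Aut(\mathfrak{l})$ is infinite, and by (b),
$\mathfrak{l}$ contains $\s$. By Levi's theorem, so does the Lie algebra of $\Aut(M)^0$. The simply
connected compact group $K$ with $\mathfrak{k}\otimes\C=\s$ therefore acts non-trivially on $M$ by
automorphisms. Its rank $\ell$ is at least $r$.

Average a K\"ahler form over $K$. Since $K$ is semi-simple, there is an equivariant moment map
$\Psi\colon M\to\mathfrak{k}^\vee\simeq\mathfrak{k}$ (see \cite{GS}); it is not constant, because the action
is not trivial. Choose $x$ such that $\beta=\Psi(x)$ is a non-zero element of the closed positive
Weyl chamber. The real dimension of $K\cdot\beta$ is twice the number of positive roots that do
not vanish on $\beta$. Some simple root $\alpha_0$ is among them. So is the sum of the simple roots
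along the path from $\alpha_0$ to any of the $\ell$ nodes of the Dynkin diagram. Hence
\[
2n\geq\dim_\R(K\cdot x)\geq\dim_\R(K\cdot\beta)\geq 2\ell\geq 2r .
\]

Suppose $r=n$. These $\ell$ sums are then the only positive roots that do not vanish on $\beta$.
The highest root is one of them, so the diagram has type $A_n$ and $\alpha_0$ is an end of it;
moreover the other simple roots vanish on $\beta$. Thus $K\cdot\beta=\SU_{n+1}/\U_n$. The orbit
$K\cdot x$ is open and closed, hence equal to $M$. So $\Psi$ is a covering of the simply connected
space $\SU_{n+1}/\U_n$, that is, a diffeomorphism. This space has only two invariant complex
structures, since the commutant of its isotropy representation is $\C$. They are conjugate, and both
give $\P^n(\C)$.
\end{proof}

\subsection{Invariant analytic subsets}

\begin{pro}\label{pro:subsets}
Suppose that $\Gamma$ acts faithfully on $M$ and that $r=n-1$. Every proper invariant analytic subset
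$Z\subset M$ is a finite disjoint union of points and of smooth hypersurfaces isomorphic to $\P^{n-1}(\C)$.
\end{pro}

\begin{proof}
Remove the isolated points of $Z$. We first show that no finite index subgroup $\Gamma'$ fixes a
point $x\in Z$. Otherwise, the differentials at $x$ preserve the tangent cone of $Z$, whose dimension is
between $1$ and $n-1$. By Corollary \ref{cor:SL} they form a finite group, and we may suppose it to be trivial.
In local coordinates, let $d\geq 2$ be the smallest degree of a non-linear term occurring in an element of
$\Gamma'$. Writing $\gamma(z)=z+P_\gamma(z)+O(|z|^{d+1})$, we get a non-zero morphism
$\gamma\mapsto P_\gamma$ from $\Gamma'$ to a vector space. This contradicts Theorem \ref{thm:KM}(a).

Next, $Z$ contains no non-empty invariant analytic subset of dimension $\leq n-2$. Indeed, such a subset of
minimal dimension is smooth, since its singular locus is invariant. By Theorem \ref{thm:rank}, a finite
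index subgroup fixes it pointwise, which we have just excluded.

So $Z$ is smooth, of pure dimension $n-1$. The stabilizer of a component acts on it with infinite image,
by the first step, and Theorem \ref{thm:rank} identifies this component with $\P^{n-1}(\C)$.
\end{proof}

\section{Invariant classes and invariant poles}

It remains to prove assertion (2). From now on $\rho$ is injective, $r=n-1\geq 2$, and (2-a) fails.
Section \ref{sec:weights} applies. We denote the vertices of the simplex $\Pi$ by
$\lambda_1,\ldots,\lambda_n$ and set $W_i=W_{\lambda_i}$.

\subsection{The subspace $E$}
The Weyl group of $\la$ is induced by elements of $H$, so it permutes the $\lambda_i$ and the $W_i$.
The sum of an orbit of vertices is invariant, hence zero. Since $\sum\lambda_i=0$ is, up to a scalar, the
only linear relation between the vertices, there is only one orbit. Consequently all the $W_i$ generate
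the same $\h$-submodule of $W$, which we call $E$.

\begin{pro}\label{pro:vanish}
Let $1\leq m\leq n-1$, and let $c\in H^{2n-2m}(M,\R)$ have a finite $\Gamma$-orbit. Then
$\int_M c\,x_1\cdots x_m=0$ for all $x_1,\ldots,x_m\in E$.
\end{pro}

\begin{proof}
The point is that each $W_i$ can be moved independently of the others. Let $\alpha$ be a root of
$\la$ in $\h$. The reflection associated to $\alpha$ exchanges two distinct vertices, so
$\alpha=t(\lambda_j-\lambda_i)$ for some $i\neq j$ and $t>0$. For $l\neq i$, the $i$-th barycentric coordinate
of $\lambda_l+\alpha$ is $-t<0$. Thus $\lambda_l+\alpha$ is not a weight, and the root space
$\h_\alpha$ annihilates $W_l$ for every $l\neq i$.

For each index $i$, consider the subalgebras
\[
\n_i=\{X\in\h \mid XW_l=0 \text{ for all } l\neq i\},\qquad
\p_i=\{X\in\h \mid XW_i\subset W_i\}.
\]
Every root space lies in $\n_i$ or in $\p_i$, and the centralizer of $\la$ lies in $\p_i$. So
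$\h=\n_i+\p_i$. By the Poincar\'e--Birkhoff--Witt theorem, $W_i$ generates $E$ as an $\n_i$-module.

The form $\Phi(x_1,\ldots,x_m)=\int_M c\,x_1\cdots x_m$ is $\h$-invariant. It vanishes on
$W_1\times\cdots\times W_m$ by \eqref{eq:rule}, because $m<n$ gives $\lambda_1+\cdots+\lambda_m\neq 0$.
Suppose that it vanishes on $E^{i-1}\times W_i\times\cdots\times W_m$. The subspace
\[
\{x\in W \mid \Phi(E,\ldots,E,x,W_{i+1},\ldots,W_m)=0\}
\]
contains $W_i$. It is stable under $\n_i$, since $\n_i$ preserves $E$ and annihilates
$W_{i+1},\ldots,W_m$. It therefore contains $E$. After $m$ steps, $\Phi$ vanishes on $E^m$.
\end{proof}

\subsection{The class $w$ and its poles}\label{par:poles}
Fix a class $w$ in the relative interior of the $\Gamma$-invariant convex cone $\Kabar\cap E$. Then
\begin{equation}\label{eq:dom}
\text{for every } v\in\Kabar\cap E \text{ there is } \varepsilon>0 \text{ such that } w-\varepsilon v \text{ is nef.}
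\end{equation}

\begin{pro}\label{pro:poles}
We have $\int_M w^n>0$, and $w$ has a $\Gamma$-invariant pole set.
\end{pro}

\begin{proof}
Take non-zero nef classes $u_i\in W_i$ (Lemma \ref{lem:rec}). By \eqref{eq:dom} and Lemma \ref{lem:DS},
$\int_M w^n\geq\varepsilon^n\int_M u_1\cdots u_n>0$ for some $\varepsilon>0$. So $w$ has a pole set (Theorem \ref{thm:DP}).

The intersection of two pole sets of $w$ is a pole set. Indeed, we may use the same $\theta$ for both, by the
$dd^c$-lemma, and the same small $\omega$; we then take $\rmax(\varphi_1,\varphi_2)$. Decreasing sequences
of compact analytic sets are stationary, so $w$ has a smallest pole set $Z$.

A pole set of a class is still a pole set after multiplying the class by a positive number. It is also still
one after adding a nef class $v$, because $[\omega]+v$ is a K\"ahler class. Now let $\gamma\in\Gamma$.
The set $\gamma(Z)$ is a pole set of $\gamma_*w$, hence of $w$, by \eqref{eq:dom}. Thus
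$Z\subset\gamma(Z)$ for all $\gamma$, and $Z$ is invariant.
\end{proof}

\section{K\"ahler orbifolds and tori}\label{sec:tori}

Let $Z$ be this invariant pole set, with $\theta$ and $\varphi$ as in Definition \ref{def:pole}.
By Proposition \ref{pro:subsets}, its connected components are points and copies of $\P^{n-1}(\C)$.

\subsection{Contraction}
Let $D\simeq\P^{n-1}(\C)$ be a component of $Z$. Its class has a finite orbit, so $\int_D w^{n-1}=0$ by
Proposition \ref{pro:vanish}. This means that $w|_D=0$.

Let $\kappa$ be a K\"ahler class such that $\kappa-w$ is nef, and set $q(x,y)=\int_M xy\,\kappa^{n-2}$. Then
$q(w,w)\geq\int_M w^n>0$ and $q(w,[D])=0$. Since $[D]\neq 0$, Theorem \ref{thm:HI} gives $q([D],[D])<0$.
The normal bundle of $D$ is therefore $\OO(-k)$ for some $k\geq 1$. By Theorem \ref{thm:Grauert}, $D$ has a
neighborhood $U\simeq\widetilde B/\mu_k$, where $\widetilde B$ is the blow-up of a ball $B\subset\C^n$ at its
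center $0$, and the group $\mu_k$ of $k$-th roots of unity acts by homotheties.

Replacing each $\widetilde B/\mu_k$ by $B/\mu_k$, we obtain a birational morphism $\pi\colon M\to M_0$ onto
an orbifold. The action of $\Gamma$ descends to $M_0$. It lifts locally to the uniformizing charts, by Hartogs'
theorem and the simple connectedness of $B\setminus\{0\}$. In particular, it preserves the Chern classes of $M_0$.

\subsection{A K\"ahler form on $M_0$}

\begin{lem}\label{lem:kahler}
There is an orbifold K\"ahler form $\omega_0$ on $M_0$ with $\pi^*[\omega_0]=w$.
\end{lem}

\begin{proof}
Surround the components of $Z$ by disjoint open sets $U$, with $U=\widetilde B/\mu_k$ for a hypersurface
and $U=B$ for a point. Each $U$ retracts onto its component, so $\theta$ is exact on $U$. Moreover
$H^1(U,\OO)=0$, since this holds for $B$ and $\widetilde B$. Hence $\theta=dd^cf$ on $U$, for a smooth real function $f$.
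Let $\chi$ be a cut-off function supported in $U$ and equal to $1$ near $Z\cap U$. Replace $(\theta,\varphi)$ by
$(\theta-dd^c(\chi f),\varphi+\chi f)$ and shrink $B$. Now $\theta=0$ on $U$, and $\varphi$ is strictly
plurisubharmonic on $U\setminus Z$.

Let $z$ be the coordinate of $B$. Define $\psi=\rmax(\varphi,|z|^2-C)$ on each $U$, and $\psi=\varphi$ elsewhere.
For a large constant $C$, the two formulas agree near $\partial U$. Since $\varphi$ tends to $-\infty$ along $Z$,
we have $\psi=|z|^2-C$ near $Z$. So $\theta$ and $\psi$ are smooth on the orbifold $M_0$, and
$\omega_0=\theta+dd^c\psi$ is a K\"ahler form on it, with $\pi^*[\omega_0]=[\theta]=w$.
\end{proof}

\subsection{Conclusion}
The pull-backs by $\pi$ of $c_1(M_0)$, $c_1(M_0)^2$ and $c_2(M_0)$ are $\Gamma$-invariant. As $n\geq 3$,
Proposition \ref{pro:vanish} applies to them, with $m=n-1$ or $m=n-2$ and all $x_j$ equal to $w$.
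Since $\pi$ has degree $1$, this gives the three hypotheses of Theorem \ref{thm:Yau}. Hence $M_0=\C^n/\Delta$.

By Bieberbach's theorem \cite[Chapter 7]{Ratcliffe}, the translations of $\Delta$ form a lattice
$\Lambda\subset\C^n$, which is a characteristic subgroup of finite index. Set $A=\C^n/\Lambda$ and
$F=\Delta/\Lambda$, and let $\epsilon\colon A\to M_0=A/F$ be the quotient map. Every element of $\Gamma$ lifts to the
orbifold universal cover $\C^n$. The lifts normalize $\Delta$, hence $\Lambda$, so they induce a group
$\widetilde\Gamma\subset\Aut(A)$ with
\[
1\to F\to\widetilde\Gamma\to\Gamma\to 1 .
\]
The finite group $F$ acts faithfully on $\Lambda=H_1(A,\Z)$, and therefore on $\Lambda/N\Lambda$ for some $N\geq 1$.
The kernel of the action of $\widetilde\Gamma$ on $\Lambda/N\Lambda$ then maps isomorphically onto a finite index
subgroup $\Gamma_0\subset\Gamma$. The inverse isomorphism $\eta\colon\Gamma_0\to\Aut(A)$ shows that the action of
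$\Gamma_0$ is a Kummer example.

Finally, the automorphisms $\eta(\gamma)$ are affine. Their linear parts form an infinite subgroup of $\GL_n(\C)$,
because $\Gamma_0$ is not virtually abelian. Corollary \ref{cor:SL} gives $\s\simeq\sll_n(\C)$, so $G$ is locally
isomorphic to $\SL_n(\R)$ or $\SL_n(\C)$. This establishes (2-b) and completes the proof of the Main Theorem. \qed

\end{document}
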